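\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\WO}{\textsf{W[1]}}
\newcommand{\FPT}{\textsf{FPT}}

\title{Vertex Cover Reconfiguration Beyond Nowhere Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertex Cover Reconfiguration (VCR) asks whether a vertex cover $S$ can be turned into a vertex cover $T$ by at most $\ell$ single additions and removals, through vertex covers of size at most $k$. Mouawad, Nishimura, Raman and Siebertz proved that VCR parameterized by $\ell$ is \WO-hard on bipartite graphs and fixed-parameter tractable on nowhere dense classes. We study the border between these results. For every subgraph-closed class $\C$, VCR on the graphs obtained from $\C$ by adding two vertices is fixed-parameter tractable if $\C$ is nowhere dense, and \WO-hard otherwise. The number two is optimal: the problem is fixed-parameter tractable on a somewhere dense class, even with one added vertex. Without added vertices, we classify all subgraph-closed classes when $k$ exceeds $|S|$ and $|T|$ by a large enough constant. We also solve VCR in linear time on cactus graphs, which answers a question of the same authors.
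\end{abstract}

\section{Introduction}
A reconfiguration problem starts from two feasible solutions of a search problem and asks for a step-by-step transformation between them that preserves feasibility~\cite{Ito}. An instance $(G,S,T,k,\ell)$ of Vertex Cover Reconfiguration (VCR) consists of a graph $G$, integers $k$ and $\ell$, and two vertex covers $S$ and $T$ of size at most $k$. A step adds or removes one vertex and must produce a vertex cover of size at most $k$. The question is whether $T$ can be reached from $S$ in at most $\ell$ steps. Our parameter is always $\ell$.

Without the bound $\ell$, the problem is \textsf{PSPACE}-complete on graphs of bounded bandwidth~\cite{Wrochna}, \textsf{NP}-complete on bipartite graphs~\cite{LM} and \textsf{NP}-hard at treewidth four~\cite{AHMS}. It is tractable on even-hole-free graphs~\cite{INZ,KMM}. With parameter $\ell$, it is \WO-hard~\cite{MNRSS}. Mouawad, Nishimura, Raman and Siebertz~\cite{MNRS} showed that the hardness persists on bipartite graphs, and that VCR is fixed-parameter tractable (\FPT) on every nowhere dense class. They asked whether tractability extends to other sparse classes. The case $|S|=|T|=k-1$, which amounts to shortest token jumping~\cite{KMM}, was later shown to be \WO-hard on $2$-degenerate graphs by Agrawal, Hait and Mouawad~\cite{AHM}, and on bipartite graphs by Gomes et al.~\cite{Gomes}. Each of these hardness results concerns one particular class.

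The algorithm for nowhere dense classes comes from first-order model checking, for which nowhere denseness is the exact limit of tractability among subgraph-closed classes~\cite{DKT,GKS}. One would expect VCR to have the same limit. We show that it does not, and we determine how many vertices must be added to a class to make the expected statement true.

In Section~\ref{sec:hard}, we prove our main dichotomy (Theorem~\ref{thm:two}). Let $\C$ be subgraph-closed, or hereditary and biclique-free. On the graphs that are within two vertex deletions of $\C$, VCR is \FPT\ if $\C$ is nowhere dense and \WO-hard otherwise. The hard instances are bipartite and satisfy $|S|=|T|=k-1$ and $|S\Delta T|=8$. We then classify all subgraph-closed classes without added vertices, provided that $k$ exceeds $|S|$ and $|T|$ by a large enough constant (Theorem~\ref{thm:tame}). This proviso is not needed for classes with finitely many forbidden subgraphs.

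In Section~\ref{sec:cactus}, we solve VCR in linear time on cactus graphs (Theorem~\ref{thm:cactus}). Polynomial time was known for $|S|,|T|\le k-2$, and the general case was left open in~\cite{MNRS}.

In Section~\ref{sec:fpt}, we show that two vertices cannot be replaced by one in the main dichotomy. VCR is \FPT\ on bipartite graphs in which one side has maximum degree two, even after an arbitrary vertex is added (Theorem~\ref{thm:one}). This class is subgraph-closed and somewhere dense. In particular, on $r$-subdivisions of arbitrary graphs, VCR is \FPT\ for odd $r$ although it is \WO-hard for even $r$.

\section{Preliminaries}
Graphs are finite and simple unless stated otherwise, and $n=|V(G)|$. We refer to~\cite{book} for treewidth and parameterized complexity. We write $G+H$ for a disjoint union. The \emph{$r$-subdivision} $H^{(r)}$ is obtained by replacing every edge of $H$ by a path with $r$ inner vertices. A \emph{cactus} is a graph in which no two distinct cycles share an edge.

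A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{biclique-free} if some $K_{t,t}$ is a subgraph of none of its members. It is \emph{nowhere dense} if for every $r\ge0$ some $K_t^{(r)}$ is a subgraph of none of its members, and \emph{somewhere dense} otherwise. The class $\C+pv$ consists of the graphs that become members of $\C$ after at most $p$ vertex deletions. Deleting $p$ vertices from $K_{t+p}^{(r)}$ leaves a copy of $K_t^{(r)}$, so $\C+pv$ is nowhere dense whenever $\C$ is. We let $\B$ be the class of bipartite graphs that have a side of maximum degree at most two. It contains $H^{(r)}$ for every $H$ and every odd $r$.

\begin{proposition}[\cite{MNRS}]\label{prop:known}
\begin{enumerate}
\item[(1)] For every nowhere dense class there is a function $f$ such that VCR on this class can be solved in time $f(\ell)n^2$.
\item[(2)] If $G$ is a cactus and $|S|,|T|\le k-2$, then $S$ can be transformed into $T$ in $|S\Delta T|$ steps.
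\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:subdiv}
Let $\C$ be a somewhere dense class that is subgraph-closed, or hereditary and biclique-free. Then there is an $r\ge1$ such that $H^{(r)}\in\C$ for every graph $H$.
\end{proposition}
\begin{proof}
It suffices to find $r\ge1$ with $K_t^{(r)}\in\C$ for all $t$. For subgraph-closed classes this follows from the definition; if the definition gives $r=0$, then $\C$ contains all graphs. In the other case, by \cite[Theorem~2.12]{NORS} (see also~\cite{Dvorak}), $\C$ contains subdivisions of arbitrarily large cliques with a bounded number of inner vertices per edge. Ramsey's theorem makes this number the same on all edges, and it is not zero because $\C$ is biclique-free.
\end{proof}

\section{Representing Reconfiguration Sequences}
We work with the complements of vertex covers. Put $I=V(G)\setminus S$, $J=V(G)\setminus T$ and $\theta=n-k$. A \emph{sequence} of length $m$ from $X$ to $Y$ is a list $X=X_0,\dots,X_m=Y$ of independent sets of size at least $\theta$ in which consecutive sets differ in exactly one vertex. Each step \emph{touches} that vertex. A vertex is \emph{present} at time $t$ if it belongs to $X_t$, and \emph{absent} otherwise. VCR asks for a sequence of length at most $\ell$ from $I$ to $J$. The \emph{slack} of the instance is
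\[\min(|I|,|J|)-\theta=k-\max(|S|,|T|).\]

Sequences can be reversed. A sequence is \emph{direct} if it touches no vertex twice, that is, if its length is $|X\Delta Y|$. Note that $G[X\Delta Y]$ is bipartite with sides $X\setminus Y$ and $Y\setminus X$, and that no edge joins it to $X\cap Y$.

Let $F$ be a bipartite graph with specified sides $F_1$ and $F_2$. Its \emph{height} is the least $h$ for which $F$ has a sequence from $F_1$ to $F_2$ with $\theta=\min(|F_1|,|F_2|)-h$. This is a variant of the reconfiguration threshold of de Berg, Jansen and Mukherjee~\cite{BJM}. The next proof is the uncrossing argument of Bienstock and Seymour~\cite{BS}; related monotonicity results appear in~\cite{LM}.

\begin{lemma}\label{lem:height}
The height of a bipartite graph is attained by a direct sequence.
\end{lemma}
\begin{proof}
Call $Z\subseteq V(F)$ \emph{closed} if $N(Z\cap F_2)\subseteq Z$, or equivalently if $Z\Delta F_1$ is independent. Unions and intersections of closed sets are closed. The function $f(Z)=|Z\Delta F_1|$ satisfies $f(Z\cup Z')+f(Z\cap Z')=f(Z)+f(Z')$.

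A sequence attaining the height gives closed sets $\emptyset=Z_0,\dots,Z_m=V(F)$ with $f(Z_t)\ge\theta$ and $|Z_t\setminus Z_{t-1}|\le1$. Among all such lists with this $m$, maximize $\sum f(Z_t)$ and then minimize $\sum|Z_t|$. Suppose that $Z_{t-1}\not\subseteq Z_t$, so that $1<t<m$. The bounds on the differences are preserved if we replace $Z_t$ by $Z_{t-1}\cup Z_t$, and also if we replace $Z_{t-1}$ by $Z_{t-1}\cap Z_t$. The first replacement shows that $f(Z_{t-1}\cup Z_t)\le f(Z_t)$. Hence $f(Z_{t-1}\cap Z_t)\ge f(Z_{t-1})$, and the second replacement contradicts our choice. The sets are therefore nested, and omitting repetitions yields a direct sequence.
\end{proof}

A \emph{slide} $a\to x$ is the removal of $a$ followed at once by the addition of a neighbour $x$ of $a$. For independent sets $X$ and $Y$, we write $X\sim Y$ if $G[X\Delta Y]$ has exactly one perfect matching. In particular, $X\sim X$.

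\begin{proposition}\label{prop:slides}
If $|X|\ge\theta+1$, then $X\sim Y$ if and only if there is a direct sequence of slides from $X$ to $Y$.
\end{proposition}
\begin{proof}
Let $\{a_jx_j\}$ be a perfect matching of $G[X\Delta Y]$, with $a_j\in X$. Draw an arc from $j$ to $j'\ne j$ when $a_j$ is adjacent to $x_{j'}$. The feasible orders of the slides $a_j\to x_j$ are the topological orders of this digraph. Its directed cycles correspond to alternating cycles, and a perfect matching is unique exactly when it has no alternating cycle.
\end{proof}

We also use the following operation. Let $b_0a_1b_1\cdots a_qb_q$ be a path in a bipartite graph, with all $a_i$ present and all $b_i$ absent. Suppose that every present neighbour of $b_i$ is some $a_j$ with $j\le i+1$. To \emph{sweep} the path, we perform $a_1\to b_0,\dots,a_q\to b_{q-1}$ and then add $b_q$. A sweep increases the size of the set by one and never goes more than one below the initial size.

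\section{Hardness Results}\label{sec:hard}
\subsection{Two Added Vertices}
Fix $r\ge1$, and let $(H,\kappa)$ be an instance of Clique with $\kappa\ge2$. We build an instance of slack one in which a sequence must gain one vertex near $I$ and one vertex near $J$. The first gain is possible only along a red path through the rows of a $\kappa\times\kappa$ table, and the second only along a blue path through its columns. The bound $\ell$ forces the two paths to meet in every cell. Testing consistency by rows and columns is borrowed from Grid Tiling reductions (see~\cite{book}).

Put $N=\kappa^2$. Choose $\mu_{N+1},\mu_N,\dots,\mu_1$ in this order, each as the least integer such that
\begin{equation}\label{eq:mu}
4(r+1)\text{ divides }\mu_p+1\qquad\text{and}\qquad \mu_p>N+\sum_{q>p}\mu_q .
\end{equation}
Let $\Lambda=\sum_p\mu_p$. A \emph{link of level $p$} is a path with $\mu_p$ new inner vertices, whose ends may coincide.

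For $1\le i,j\le\kappa$, the \emph{cell} in row $i$ and column $j$ consists of vertices $z^{ij}_{uv}$, called \emph{junctions}. If $i=j$, there is one for each pair $u=v\in V(H)$. If $i\ne j$, there is one for each ordered pair with $uv\in E(H)$.

To form the \emph{red graph}, list the cells row by row as $Q_1,\dots,Q_N$. Add two new adjacent vertices $s$ and $\rho$, and put $Q_0=\{s\}$. For $1\le p\le N$, join each vertex of $Q_{p-1}$ to each vertex of $Q_p$ by a link of level $p$, unless they are junctions in the same row with different first subscripts. Join each junction of $Q_N$ to itself by a link of level $N+1$. The \emph{blue graph} is formed in the same way on the same junctions, using columns, second subscripts, new links and new vertices $s'$ and $\rho'$.

Let $R$ and $R'$ be the vertex sets of the red and blue graphs. All links have even length, so the union of the two graphs is bipartite. Let $A$ be the side containing $s$, $s'$ and all junctions, and let $B$ be the other side. To obtain $G$, add two new $4$-cycles $c\,x_1\,d\,x_2$ and $c'x_1'd'x_2'$. Join $c$ to every vertex of $B\cap R'$, and $c'$ to every vertex of $B\cap R$. Set
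\begin{gather*}
I=A\cup\{c,d,x_1',x_2'\},\qquad J=A\cup\{c',d',x_1,x_2\},\qquad \theta=|I|-1,\\
M=2\Lambda+N+4,\qquad \ell=2M+8 .
\end{gather*}
Exchanging the two colours exchanges the roles of $I$ and $J$.

\begin{lemma}\label{lem:yes}
If $H$ has a clique of size $\kappa$, then there is a sequence of length $\ell$ from $I$ to $J$.
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_\kappa$ be a clique. Let $P$ consist of $\rho$, $s$, the $N$ junctions $z^{ij}_{w_iw_j}$, and the $N+1$ red links with ends among these vertices. Define $P'$ in the same way in the blue graph. Then $|P\cup P'|=M$.

Starting from $I$, sweep the path that begins at $\rho$ and runs through all of $P$, ending at the last inner vertex of the link of level $N+1$. This is possible because $c'$ is absent, and the size becomes $\theta+2$. Next, remove $c$ and $d$, and add $x_1$ and $x_2$. Every component of $G[P'\setminus P]$ is a path with both ends in $B$. Since $c$ and the chosen junctions are now absent, we can sweep these paths one at a time. After $M+4$ steps in total we reach
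\[\bigl(A\Delta(P\cup P')\bigr)\cup\{x_1,x_2,x_1',x_2'\}.\]
By symmetry, the same set is reached from $J$ in $M+4$ steps.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $W$ be the set of vertices touched by a sequence from $I$ to $J$. Then some component of $G[W\cap R]$ contains both $\rho$ and a cycle. The same holds for $R'$ and $\rho'$.
\end{lemma}
\begin{proof}
Let $U$ be the vertex set of the component of $G[W\cap R]$ containing $\rho$, with $U=\emptyset$ if $\rho\notin W$. A touched vertex of $B$ is present at some time, so all its neighbours in $A$ are touched as well.

Consider the first step that adds a vertex $v\notin I\cup U$. It exists because $x_1$ must be added. We claim that $v$ has two neighbours in $I\setminus U$. This is clear if $v$ lies on one of the two $4$-cycles. If $v\in B\cap R'$, then $v$ is adjacent to $c$, and also to $s'$ or to an inner vertex of a blue link. If $v\in B\cap R$, then $v\ne\rho$. Its two neighbours in $A$ lie in the same component of $G[W\cap R]$ as $v$, and hence outside $U$.

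Let $X$ be the set just before this step. Then $X\setminus U$ is a subset of $I\setminus U$ that misses two of its vertices. Since $|X|\ge|I|-1$, we obtain $|X\cap U|>|I\cap U|=|A\cap U|$. In particular, $U\ne\emptyset$.

Suppose that $G[U]$ is a tree, and root it at $\rho$. Every vertex of $B\cap U$ has a child, so some matching of $G[U]$ covers $B\cap U$. Every independent subset of $U$ then has size at most $|A\cap U|$, a contradiction. Reversing the sequence proves the statement for $R'$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a sequence of length at most $\ell$ from $I$ to $J$, then $H$ has a clique of size $\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cycle}, the red graph has a subgraph on touched vertices that consists of a cycle and a path from $\rho$ to this cycle. Let $P$ be its vertex set, and define $P'$ in the same way in the blue graph. Apart from $\rho$, the set $P$ is a union of whole links. Let $\lambda(P)$ be the total number of inner vertices of these links.

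If $P$ contains a link of level $p$, then by connectivity it contains a link of every lower level. If it contains two links of level $p$, then \eqref{eq:mu} gives
\[\lambda(P)\ge\mu_p+\sum_{q\le p}\mu_q>\Lambda+N.\]
Otherwise we call $P$ \emph{straight}. A cycle made of links of levels at most $N$ uses each level an even number of times. The cycle of a straight $P$ is therefore a link of level $N+1$. Hence a straight $P$ has exactly one link of each level and one junction in each cell, and $\lambda(P)=\Lambda$. The same statements hold for $P'$.

Every vertex of $P\cup P'$ is touched at least twice, and the eight vertices of $I\Delta J$ are touched. If $P\cup P'$ contains $z$ junctions, it follows that
\[4+\lambda(P)+\lambda(P')+z=|P\cup P'|\le M=2\Lambda+N+4.\]
Thus both sets are straight and $z\le N$, so they use the same junction in every cell. The red links force a common first subscript $u_i$ in row $i$, and the blue links force a common second subscript $v_j$ in column $j$. The diagonal cells give $u_i=v_i$, and the other cells then give $u_iu_j\in E(H)$ for $i\ne j$.
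\end{proof}

We are now in a position to prove the main dichotomy.

\begin{theorem}\label{thm:two}
Let $\C$ be subgraph-closed, or hereditary and biclique-free. If $\C$ is nowhere dense, then VCR is \FPT\ on $\C+2v$. Otherwise VCR is \WO-hard on the bipartite graphs in $\C+2v$, even when $|S|=|T|=k-1$ and $|S\Delta T|=8$.
\end{theorem}
\begin{proof}
The first statement follows from Proposition~\ref{prop:known}(1). For the second, apply the construction with $r$ from Proposition~\ref{prop:subdiv}. The numbers $\mu_p$ and $\ell$ depend only on $\kappa$ and $r$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, we have a parameterized reduction from Clique.

The graph $G$ is bipartite, with $A\cup\{c,d,c',d'\}$ as one side. The length of every link is a positive multiple of $4(r+1)$, so the junctions, $s$, $s'$ and the links form the $r$-subdivision of a simple graph. The rest of $G-\{c,c'\}$ consists of the pendant vertices $\rho$ and $\rho'$ and two isolated paths on three vertices. Each of these is a piece of one more subdivided edge. Hence $G-\{c,c'\}$ is an induced subgraph of an $r$-subdivision, and it belongs to $\C$.
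\end{proof}

\subsection{No Added Vertices}
Without added vertices, heights become relevant. The next lemma adapts the reduction of~\cite{MNRS}, with an arbitrary graph of large height in place of the biclique used there.

\begin{lemma}\label{lem:barrier}
Let $r$ be odd, $\kappa\ge4$ and $g=\binom\kappa2-\kappa$. Let $F$ be a bipartite graph of height $h>\binom\kappa2$. Given a graph $H$, let $A$ be the side of $H^{(r)}$ containing $V(H)$. Consider the instance with
\[G=F+H^{(r)},\qquad I=A\cup F_1,\qquad J=A\cup F_2,\]
slack $h-g$, and $\ell=|V(F)|+2M$, where $M=\kappa+r\binom\kappa2$. It is a yes-instance if and only if $H$ has a clique of size $\kappa$.
\end{lemma}
\begin{proof}
Given a clique, remove its vertices and sweep the interior of each of its subdivided edges. This takes $M$ steps and increases the size by $g$. It is feasible because the slack is at least $\kappa+1$. By Lemma~\ref{lem:height}, we can now replace $F_1$ by $F_2$ in $|V(F)|$ steps. Finally, we undo the first $M$ steps.

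Conversely, consider a sequence of length at most $\ell$. At some time, at most $\min(|F_1|,|F_2|)-h$ vertices of $F$ are present. The set $Y$ of vertices of $H^{(r)}$ present at that time satisfies $|Y|\ge|A|+g$. All vertices of $F$ are touched, and those of $Y\Delta A$ are touched at least twice, so $|Y\Delta A|\le M$.

Let $U=V(H)\setminus Y$, and let $E'$ be the set of edges of $H$ that have $(r+1)/2$ inner vertices in $Y$. Such an edge has both ends in $U$ and all $r$ inner vertices in $Y\Delta A$. Every other edge has at most as many inner vertices in $Y$ as in $A$. Therefore
\[|E'|-|U|\ge g\qquad\text{and}\qquad |U|+r|E'|\le M=(r+1)\kappa+rg,\]
which gives $|U|\le\kappa$. Since $\binom u2-u<g$ for $0\le u<\kappa$, we obtain $|U|=\kappa$ and $|E'|=\binom\kappa2$.
\end{proof}

Put $\C[F]=\{G: G+F\in\C\}$. We call $\C$ \emph{tame} if there is an $h$ such that $\C[F]$ is nowhere dense for every bipartite graph $F$ of height greater than $h$. A subgraph-closed class that is closed under disjoint union is tame exactly when it is nowhere dense or its bipartite members have bounded height.

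The next theorem makes no computability assumption on $\C$, so its conclusions are non-uniform. The algorithm or reduction may depend on the parameter, but the degree of its running time does not.

\begin{theorem}\label{thm:tame}
Let $\C$ be subgraph-closed. If $\C$ is tame, then for some constant $h$, VCR on $\C$ is \FPT\ for instances of slack at least $h$. Otherwise, for every constant $h$, it is \WO-hard for instances of slack at least $h$.
\end{theorem}
\begin{proof}
Let $h$ witness that $\C$ is tame, and consider an instance of slack at least $h$. We may assume that $|I\Delta J|\le\ell$. If $F=G[I\Delta J]$ has height at most $h$, the answer is yes by Lemma~\ref{lem:height}. Otherwise $G-V(F)\in\C[F]$, because $\C$ is subgraph-closed. So $G$ lies in the union of the classes $\C[F']+\ell v$ over the finitely many $F'$ with at most $\ell$ vertices and height greater than $h$. This union is nowhere dense and depends only on $\ell$, and Proposition~\ref{prop:known}(1) applies.

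If $\C$ is not tame, then for given $\kappa\ge4$ and $h$ there is an $F$ of height greater than $\binom\kappa2+h$ for which $\C[F]$ is somewhere dense. By Proposition~\ref{prop:subdiv}, $\C[F]$ contains all $r$-subdivisions for some $r$. Since $(H^{(1)})^{(r)}=H^{(2r+1)}$, we may take $r$ to be odd. Now apply Lemma~\ref{lem:barrier}.
\end{proof}

The following classifications are uniform and make no assumption on the slack.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(1)] On $r$-subdivisions, VCR is \FPT\ if $r$ is odd and \WO-hard if $r$ is even.
\item[(2)] On bipartite graphs with a side of maximum degree at most $d$, VCR is \FPT\ if $d\le2$ and \WO-hard if $d\ge3$.
\item[(3)] Let $\C$ be defined by finitely many forbidden subgraphs. If one of them is a forest with at most one vertex of degree at least three in each component, then VCR is \FPT\ on $\C$. Otherwise it is \WO-hard.
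\end{enumerate}
\end{corollary}
\begin{proof}
The positive parts of (1) and (2) follow from Theorem~\ref{thm:one} below.

(1) Let $r\ge2$ be even and $F=K_{t,t}^{(r)}$. Each side of $F$ has $rt^2/2+t$ vertices. An independent set with $p$ and $q$ vertices on the two sides of $K_{t,t}$ has size at most $rt^2/2+p+q-pq$. Every sequence between the sides of $F$ passes through a set with $p=q$, where $p+q-pq\le1$. Thus $F$ has height at least $t-1$. As $F+H^{(2r+1)}$ is an $r$-subdivision, Lemma~\ref{lem:barrier} applies, with the exact height of $F$ computed by brute force. The case $r=0$ follows.

(2) Replace each vertex of $K_{t,t}$ by a path on $2t-1$ vertices, and attach its $t$ edges to the $t$ odd-numbered vertices, one each. The resulting bipartite graph $F$ has maximum degree at most three and sides of size $2t(t-1)+t$. Call a path \emph{full} if $t$ of its vertices are present. A left path and a right path are never full together. Just after the last time at which a left path is full, no path is full, and the size is at most $2t(t-1)$. So $F$ has height at least $t$, and we apply Lemma~\ref{lem:barrier} with $r=1$.

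(3) A forest of the stated kind is a subgraph of $K_t^{(r)}$ for every $r$ and all large $t$, so forbidding it makes $\C$ nowhere dense. Otherwise every forbidden graph has a cycle, or a path between two vertices of degree at least three. Then $\C$ contains all $r$-subdivisions for large even $r$, and (1) applies.
\end{proof}

\section{A Linear-Time Algorithm for Cactus Graphs}\label{sec:cactus}
By Proposition~\ref{prop:known}(2), any two independent sets of size at least $\theta+2$ in a cactus are joined by a direct sequence. It remains to understand how a shortest sequence behaves before it first reaches this size, and after it last has this size.

\begin{lemma}\label{lem:run}
In a shortest sequence on a cactus, a run of consecutive slides touches no vertex twice.
\end{lemma}
\begin{proof}
Take a minimal run that violates the claim, leading from $X$ to $Y$. It consists of slides $a_1\to x_1,\dots,a_q\to x_q$ on $2q$ distinct vertices, followed by a slide $u\to v$ with $v=a_i$ or $u=x_i$ for some $i$. Note that $|X|\ge\theta+1$. We find a shorter sequence from $X$ to $Y$.

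If $v=a_i$, then $u=x_i$, because $x_i$ is a present neighbour of $v$. The set $Y$ contains $a_i$ and all $x_j$ with $j\ne i$, so none of these $x_j$ is adjacent to $a_i$. We can therefore omit the slides $a_i\to x_i$ and $u\to v$.

Assume now that $u=x_i$ and that $v$ has not been touched earlier in the run. Draw an arc from $j$ to $j'\ne j$ when $a_j$ is adjacent to $x_{j'}$. Every arc has $j<j'$. Let $P$ be the set of indices from which a directed path, possibly trivial, leads to some $j$ with $a_j$ adjacent to $v$.

\emph{Case (1): $i\notin P$.} Perform the slides with index in $P$ in their original order, and add $v$. Then perform the remaining slides $a_j\to x_j$ in their original order, omitting the addition of $x_i$. Each added vertex lies in $Y$, and its neighbours in $X$ are removed before it is added. The size never drops below $|X|-1$. We have saved two steps.

\emph{Case (2): $i\in P$.} Let $i=j_0,j_1,\dots,j_p$ be a directed path with $a_{j_p}$ adjacent to $v$. Then $C=v\,x_{j_0}a_{j_0}x_{j_1}a_{j_1}\cdots x_{j_p}a_{j_p}$ is an odd cycle. Its edges $a_{j_0}x_{j_1},\dots,a_{j_{p-1}}x_{j_p},a_{j_p}v$, together with the edges $a_jx_j$ for all other indices $j$, form a perfect matching of $G[X\Delta Y]$. An alternating cycle is even, so in a cactus it shares no edge with $C$. All its matching edges would thus be of the form $a_jx_j$, which would give a directed cycle in our acyclic digraph. Hence $X\sim Y$, and by Proposition~\ref{prop:slides}, $q$ slides suffice instead of $q+1$.
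\end{proof}

\begin{theorem}\label{thm:cactus}
VCR on cactus graphs can be solved in linear time.
\end{theorem}
\begin{proof}
Assume that $I\ne J$. An \emph{ascent} from $X$ is a list $X=Y_0,Y_1,Y_2,Y_3$ of independent sets with the following properties.
\begin{itemize}
\item If $|X|=\theta$, then $Y_1$ is $Y_0$ plus one vertex. Otherwise $Y_1=Y_0$.
\item If $|X|\le\theta+1$, then $Y_1\sim Y_2$ and $Y_3$ is $Y_2$ plus one vertex. Otherwise $Y_3=Y_2=Y_1$.
\end{itemize}
A \emph{plan} is a list $Y_0,\dots,Y_3,Y_3',\dots,Y_0'$ formed from an ascent from $I$ and an ascent from $J$. If $|I|,|J|\le\theta+1$, we also allow plans $I,Y_1,Y_1',J$, where $Y_1$ and $Y_1'$ obey the first rule and $Y_1\sim Y_1'$. The \emph{cost} of a plan is the sum of the sizes of the symmetric differences of consecutive sets. By Propositions~\ref{prop:known}(2) and~\ref{prop:slides}, every plan yields a sequence whose length is its cost.

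Conversely, we obtain a plan of no greater cost from a shortest sequence. If some shortest sequence contains a set of size at least $\theta+2$, choose one in which the first and last such sets are as far apart as possible. Before the first such set, the sizes alternate between $\theta$ and $\theta+1$, so each removal of a vertex $u$ is followed by the addition of a vertex $v$. We have $u\ne v$ because the sequence is shortest. Moreover, $u$ and $v$ are adjacent, since otherwise we could exchange the two steps and reach size $\theta+2$ earlier. By Lemma~\ref{lem:run} and Proposition~\ref{prop:slides}, this part of the sequence gives an ascent from $I$. The final part likewise gives an ascent from $J$. If no shortest sequence reaches size $\theta+2$, the same argument gives a plan of the second kind.

It remains to find a cheapest plan. Once $|I|$ and $|J|$ have been compared with $\theta$ and $\theta+1$, the definition of a plan involves no counting. It can then be expressed by a fixed formula of monadic second-order logic with quantification over edge sets, whose free variables are the symmetric differences. On graphs of bounded treewidth, the total size of the free variables of such a formula can be minimized in linear time~\cite{ALS}. Cactus graphs have treewidth at most two.
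\end{proof}

\section{\FPT\ Algorithms}\label{sec:fpt}
In this section we solve VCR on $\B+1v$. We first show that some shortest sequence splits into pieces that have bounded treewidth or can be enumerated. We then find these pieces by colour coding.

\subsection{The Structure of Shortest Sequences}
\begin{lemma}\label{lem:direct}
If $G\in\B+pv$, then any two independent sets $X$ and $Y$ of size at least $\theta+p+2$ are joined by a direct sequence.
\end{lemma}
\begin{proof}
Of the $p$ extra vertices, remove those in $X\setminus Y$ first and add those in $Y\setminus X$ last. This reduces the claim to $p=0$. Let $B$ be the side of maximum degree at most two. We process the components of $G[X\Delta Y]$ one at a time, beginning with those that do not decrease the size. Between components, the size is then at least $\theta+2$.

Consider a component with more than one vertex. Reversing time if necessary, assume that the vertices to be added lie in $B$. Order them so that each one after the first shares a neighbour in the component with an earlier one. Add each of them right after removing its present neighbours. The first needs at most two removals and every later one needs at most one, so the size stays at least $\theta$.
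\end{proof}

In particular, $\B+2v$ is tame. By Theorem~\ref{thm:two}, the condition on the slack therefore cannot be dropped from the positive part of Theorem~\ref{thm:tame}.

From now on, $c$ is a vertex of $G$, and $G-c$ is bipartite with sides $A$ and $B$, where every vertex of $B$ has at most two neighbours in $A$. A \emph{hub} is a vertex of $A\cap I\cap J$. A \emph{connector} is a vertex of $B$ adjacent to two hubs; it lies outside $I\cup J$. A connector is \emph{marked} if it is adjacent to $c$.

We view a non-empty set $L$ of connectors as the edge set of a multigraph on the set $V(L)$ of adjacent hubs. We call $L$ \emph{connected} if this multigraph is connected. A subset $F$ of $L$ is \emph{spare} if $(V(L),L\setminus F)$ is connected. For a set $X$, put
\[X^L=(X\setminus V(L))\cup L.\]

\begin{lemma}\label{lem:expand}
Let $L$ be connected, and let $X$ be an independent set with $V(L)\not\subseteq X$. Suppose that $c\notin X$ or that $L$ has no marked connector. Then $X^L$ is independent, and $|X^L|\ge|X|+|F|$ for every spare set $F\subseteq L\setminus X$. If $|X|\ge\theta+1$, there is a direct sequence from $X$ to $X^L$.
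\end{lemma}
\begin{proof}
Take a spanning tree in $L\setminus F$, root it at a hub outside $X$, and process its edges from the root downwards. If an edge is present, both its ends are absent, and we do nothing. Otherwise we remove its lower end if that end is present, and then add the edge. Every removal is followed by an addition. Afterwards all hubs of $V(L)$ are absent, and we add the remaining connectors of $L$, which include $F$.
\end{proof}

We will use the following count twice.
\begin{itemize}
\item[$(*)$] Suppose that every connector of $L$ is present at some time in $[a,b]$. Then every hub of $V(L)$ is absent at some time in $[a,b]$. Hence $X_a,\dots,X_b$ touches each vertex of $L\cup V(L)$ at least as often as direct sequences from $X_a$ to $X_a^L$ and from $X_b^L$ to $X_b$ do together.
\end{itemize}

\begin{lemma}\label{lem:tw}
Consider a shortest sequence from $I$ to $J$ and a connected set $L$ of touched connectors. Let $L^*$ be the set of marked connectors in $L$ if there are any, and let $L^*=L$ otherwise. Suppose that every connector of $L$ is present at some time at which a connector of $L^*$ is present. Then $(V(L),L)$ has treewidth at most nine.
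\end{lemma}
\begin{proof}
We first show that no five connectors of $L^*$ form a spare set. Suppose that $F$ is such a set. Let $a$ and $b$ be the first and last times at which a connector of $L^*$ is present. Each of $X_a$ and $X_b$ contains exactly one connector of $L^*$. Thus each misses a hub of $V(L)$, and each misses $c$ if $L$ has a marked connector. Both have size at least $\theta+1$, since $X_a$ follows an addition and $X_b$ precedes a removal.

At least three connectors of $F$ lie outside $X_a\cup X_b$. Let $e$ be one of them, and put $L'=L\setminus\{e\}$. The other two form a spare set in $L'$. By Lemma~\ref{lem:expand}, both $X_a^{L'}$ and $X_b^{L'}$ have size at least $\theta+3$. By Lemmas~\ref{lem:direct} and~\ref{lem:expand}, we can replace $X_a,\dots,X_b$ by three direct sequences through
\[X_a,\quad X_a^{L'},\quad X_b^{L'},\quad X_b .\]
By $(*)$, no vertex of $L'\cup V(L')$ is touched more often than before. Any other vertex is touched at most once, and only if it lies in $X_a\Delta X_b$. In particular, $e$ is no longer touched. The new sequence is shorter, a contradiction.

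If $L$ has no marked connector, it is therefore a tree with at most four additional edges, and its treewidth is at most five. Note that the hypothesis of the lemma holds automatically in this case. Otherwise, delete a maximal spare set of marked connectors. It has at most four elements, and the remaining marked connectors are bridges. Each component formed by the unmarked connectors has treewidth at most five by the previous case. Hence $(V(L),L)$ has treewidth at most $5+4$.
\end{proof}

A vertex may be used several times for unrelated purposes, so we separate its uses. An \emph{episode} of $v$ is a maximal interval of times $t$ with $v\in X_t\Delta I$. If $v\notin I$ has a neighbour $u\in I$, then every episode of $v$ is contained in a unique episode of $u$. Joining all such pairs of episodes gives the \emph{episode graph} $\Gamma$. Its number of vertices is at most the length of the sequence.

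Let $\Gamma^-$ be obtained from $\Gamma$ by deleting the episodes of $c$ and of the vertices in $I\Delta J$. The components of $\Gamma^-$ are of two types. Those of the \emph{first type} consist of episodes of hubs and of vertices in $B\setminus(I\cup J)$. Those of the \emph{second type} consist of episodes of vertices in $B\cap I\cap J$ and in $A\setminus(I\cup J)$. The \emph{image} of a component is the subgraph of $G$ obtained by identifying the episodes of each vertex.

\begin{lemma}\label{lem:structure}
If there is a sequence from $I$ to $J$, then there is a shortest one in which the image of every component of the first type has treewidth at most nine.
\end{lemma}
\begin{proof}
Call an episode of a marked connector a \emph{marked episode}. Let $\Phi$ count the pairs $(\varepsilon,e)$ in which $\varepsilon$ is a marked episode and $e$ is an unmarked connector that is present at some time in $\varepsilon$. Choose a shortest sequence that maximizes $\Phi$.

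Let $K$ be a component of the first type, and let $L$ be the set of connectors with an episode in $K$. If $L=\emptyset$, the image of $K$ is a star or a single vertex. Otherwise $L$ is connected, and the image arises from $(V(L),L)$ by subdividing edges and attaching leaves. It thus suffices to verify the hypothesis of Lemma~\ref{lem:tw}. For this, we may assume that $L$ has a marked connector.

Let $e\in L$ be unmarked. Delete the marked episodes from $K$, and let $K_0$ be a component of the remainder that contains an episode of $e$. Let $L_0$ be the set of connectors with an episode in $K_0$, and let $\varepsilon$ be a marked episode adjacent to $K_0$. We show that $e$ is present at some time in $\varepsilon$.

Let $[a,b]$ be the smallest interval containing $\varepsilon$ and all connector episodes in $K_0$. Some connector episode starts at $a$ and some connector episode ends at $b$, so $|X_a|,|X_b|\ge\theta+1$. The hub episodes in $K_0$ cover all the episodes just mentioned, and their union is an interval because $K_0$ is connected. Hence $V(L_0)\not\subseteq X_t$ for all $t\in[a,b]$. By Lemma~\ref{lem:expand}, each $X_t^{L_0}$ with $t\in[a,b]$ is independent and has size at least $\theta$.

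Replace $X_a,\dots,X_b$ as follows. Go directly from $X_a$ to $X_a^{L_0}$, follow $X_a^{L_0},X_{a+1}^{L_0},\dots,X_b^{L_0}$ while skipping steps that change nothing, and go directly to $X_b$. By $(*)$, the new sequence is again shortest. It performs the same steps on marked connectors, so the marked episodes of the two sequences correspond. Every pair counted by $\Phi$ is still counted, since $X_t^{L_0}$ contains all connectors of $X_t$. The pair $(\varepsilon,e)$ is counted in the new sequence. By maximality, it was counted in the old one.
\end{proof}

\subsection{\FPT\ Algorithm for One Added Vertex}
We combine colour coding~\cite{AYZ} with random separation~\cite{CCC}, both in deterministic form.

\begin{theorem}\label{thm:one}
VCR on $\B+1v$ can be solved in time $2^{O(\ell\log\ell)}n^{O(1)}$.
\end{theorem}
\begin{proof}
We find $c$, $A$ and $B$ by trying every vertex as $c$ and both sides of every component of $G-c$. Orient the edges from $B$ to $A$ and towards $c$, so that every out-degree is at most three. We reject if $|I\Delta J|>\ell$. The algorithm checks each sequence it constructs, so we only need to show that it finds one on a yes-instance.

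Fix a sequence as in Lemma~\ref{lem:structure}, and let $W$ be its set of touched vertices. A colouring $\chi\colon V(G)\to\{0,\dots,\ell\}$ is \emph{good} if it gives distinct non-zero colours to the vertices of $W$, and colour $0$ to their out-neighbours outside $W$. This condition concerns at most $4\ell$ vertices. One can construct $2^{O(\ell)}\log n$ maps $V(G)\to\{1,\dots,4\ell\}$ such that one of them is injective on any given set of at most $4\ell$ vertices~\cite{NSS}. Composing them with all maps to $\{0,\dots,\ell\}$ gives $2^{O(\ell\log\ell)}\log n$ colourings, one of which is good.

Naming the vertices of $W$ by their colours, we guess the oriented graph $G[W]$ and the list of steps. For each vertex of $W$, we also guess its side, whether it lies in $I$, and which vertex of $(I\Delta J)\cup\{c\}$ it is, if any. There are $2^{O(\ell\log\ell)}$ guesses. Assume that $\chi$ is good and the guess is correct. Then we know $\Gamma$. We also know $|N(w)\cap I|$ for each $w\in W\setminus I$, because $N(w)\cap I\subseteq W$.

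If $w\in W$ lies in $(I\Delta J)\cup\{c\}$, its only \emph{candidate} is $w$ itself. Otherwise, a vertex $v$ is a candidate for $w$ if:
\begin{itemize}
\item[(1)] $v$ and $w$ have the same colour and side, and $v\in I$ if and only if $w\in I$;
\item[(2)] the same non-zero colours occur on the out-neighbours of $v$ and of $w$; and
\item[(3)] $|N(v)\cap I|=|N(w)\cap I|$ in the case that $w\notin I$.
\end{itemize}
If candidates for $w$ and $w'$ are adjacent, then so are $w$ and $w'$. Indeed, if the edge leaves the candidate for $w$, then $w$ has an out-neighbour of colour $\chi(w')$, and this vertex is $w'$ because $\chi$ is good.

A \emph{realization} is a map $\varphi$ that sends each episode of each $w\in W$ to a candidate for $w$, and sends adjacent episodes of $\Gamma$ to adjacent vertices. The original sequence provides one. We claim that for every realization, the sets
\[X_t'=I\,\Delta\,\{\varphi(\varepsilon): t\in\varepsilon\}\]
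form a sequence from $I$ to $J$.

The episodes containing $t$ belong to distinct vertices, so their images have distinct colours. Hence $|X_t'|=|X_t|$, and consecutive sets differ in one vertex. The last set is $J$, since the vertices of $I\Delta J$ are their own only candidates. No two vertices of $X_t'\setminus I$ are adjacent, since they are candidates for vertices of $X_t$. Finally, let $v=\varphi(\varepsilon)\in X_t'\setminus I$. By (3), the images of the neighbours of $\varepsilon$ in $\Gamma$ are all the neighbours of $v$ in $I$. These episodes contain $\varepsilon$, so their images are not in $X_t'$. This proves the claim.

It remains to find a realization. The episodes outside $\Gamma^-$ have prescribed images, and we restrict the choices for their neighbours accordingly. The components of $\Gamma^-$ can then be treated separately.

In a component of the second type, a candidate in $B$ has at most two neighbours in $A$, and a candidate in $A$ has at most $\ell$ neighbours in $I$. By following a spanning tree, we need to try at most $n(\ell+2)^\ell$ maps. In a component of the first type, we look for a map that takes the same value on all episodes of each vertex. The original sequence shows that one exists. Such a map is a homomorphism from the image of the component to $G$, with a list of allowed values for each vertex. The image has treewidth at most nine, so dynamic programming finds one in time $2^{O(\ell)}n^{O(1)}$. Guesses with an image of larger treewidth are discarded.
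\end{proof}

\section{Conclusions}
Among subgraph-closed classes, nowhere denseness is the exact limit of tractability for VCR once two vertices may be added. Unless $\FPT=\WO$, it is not the limit when at most one vertex may be added. Without added vertices, tameness decides the complexity for large slack.

We have not classified the tame, somewhere dense classes at small slack. Both outcomes occur there, as $\B+1v$ and $\B+2v$ show. The cactus algorithm relies on the fact that slack two always permits a direct sequence. No constant slack has this property at treewidth two~\cite{BJM}, so finding shortest sequences on such graphs will need a different argument.

\end{document}
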